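\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\al}{\bar{\alpha}}
\newcommand{\HyG}{{}_2F_1}

\begin{document}

\title[Reciprocity for the shifted fourth moment]{A short proof of the reciprocity formula for the shifted fourth moment in the weight aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkanova and Frolenkov expressed the shifted fourth moment of $L$-functions of holomorphic cusp forms of level one and weight $2k$ as the conjectured main term plus dual moments, up to an error $O(k^{-1+\epsilon})$. We derive their formula directly from the Petersson, Voronoi and Kuznetsov formulas. The proof needs one spectral decomposition and no uniform asymptotics of hypergeometric functions, and it gives the error $O(k^{-2+\epsilon})$.
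\end{abstract}

\maketitle

\section{Introduction}
Let $H_{2k}$ be the set of primitive cusp forms of level one and weight $2k$, and let $\omega_f$ be the harmonic weight. We study
\[
\M_4(\al):=\sum_{f\in H_{2k}}\omega_f\prod_{j=1}^4L_f(1/2+\alpha_j),\qquad \al=(\alpha_1,\alpha_2,\alpha_3,\alpha_4).
\]
Put
\[
Y_k(s):=(-1)^k(2\pi)^{2s}\frac{\Gamma(k-s)}{\Gamma(k+s)},\qquad
\zeta_7(\al):=\frac{\prod_{i<j}\zeta(1+\alpha_i+\alpha_j)}{\zeta(2+\alpha_1+\alpha_2+\alpha_3+\alpha_4)}.
\]
For $I\subseteq\{1,2,3,4\}$ let $\al_I$ be obtained from $\al$ by changing the sign of each $\alpha_j$ with $j\in I$. The prediction of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{CFKRS} for $\M_4(\al)$ is the sum of sixteen terms
\[
\MT_4(\al):=\sum_{I}M_I(\al),\qquad M_I(\al):=\zeta_7(\al_I)\prod_{j\in I}Y_k(\alpha_j),
\]
whose poles near the origin cancel. We write $\al':=(\alpha_1,-\alpha_2,\alpha_3,\alpha_4)$.

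\begin{thm}\label{thm:main}
Let $0<\delta\le10^{-3}$. For $k\ge1$ and $|\alpha_j|\le\delta$ one has
\begin{equation}\label{main}
\M_4(\al)=\MT_4(\al)+(T^1+T^2)(\al)+Y_k(\alpha_2)(T^1+T^2)(\al')+O_\delta(k^{-2+50\delta}).
\end{equation}
Here $T^1$ and $T^2$ are defined by \eqref{T12}. Each is the sum of a weighted fourth moment over Maass forms, a weighted fourth moment over holomorphic forms, and a weighted eighth moment of the Riemann zeta function.
\end{thm}

\begin{rem}
With the error term $O(k^{-1+\epsilon})$, this is the theorem of Balkanova and Frolenkov \cite[Theorem 1.1]{BF}. Our $T^i$ is their $T^i_d+T^i_h+T^i_c$, with the same cutoff and the same weights, once two misprints are corrected (see Section \ref{sec:dual}).
\end{rem}

According to \cite{BF}, a special case appeared in a 1994 preprint of Kuznetsov. The earlier reciprocity formula of Kuznetsov \cite{Kuz} and Motohashi \cite{Mo03} imposes decay conditions which exclude a single weight, and Humphries and Khan \cite{HK} applied it to holomorphic forms by means of a specially designed average over $k$. Recently Yang \cite{Yang} obtained a fourth moment reciprocity over number fields, with weights and correction terms given by period integrals. We know of no proof of \eqref{main} other than the one in \cite{BF}.

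That proof inserts an exact formula for the twisted second moment and cuts the resulting triple divisor sums into six pieces. Three of them are treated separately by Motohashi's formula for the additive divisor problem \cite{Mo94}, and the others follow by symmetry. Twelve of the terms $M_I$ arise in two parts each, from different pieces, and are reassembled by trigonometric identities. Convergence and error terms are controlled by uniform asymptotic expansions of three families of hypergeometric functions.

Our proof is shorter for the following reason. The weights in the second moment formula are the restrictions of one function $F$ to $(-\infty,0)$, $(0,1)$ and $(1,\infty)$, and the main terms come from its singularities at $0$ and $1$. We do not cut at these points. A single smooth cut between them gives two sums, which are exchanged by $x\mapsto1-x$, so only one sum has to be analysed. Since it contains both sides of the singularity, its main terms are integrals over a full neighbourhood of $0$. One lemma evaluates all of them, and the answer is exactly the factor needed in the functional equation of $\zeta(s)$. Thus each $M_I$ appears in one piece. All estimates in $k$ and in the spectral parameter follow from Stirling's formula.

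Several ideas are borrowed. Passing through the second moment and cutting smoothly are Kuznetsov's ideas. The symmetry $x\mapsto 1-x$ and the use of Mellin--Barnes integrals for the main terms come from \cite{BF}. Convolution sums over all integers, weighted by a Jacobi function of the second kind, occur in the work of Fedosova, Klinger-Logan and Radchenko \cite{FKR}; see \cite{FK} for complex parameters. The spectral decomposition follows the method of Kuznetsov and Motohashi \cite{Mo94}, with Mellin--Barnes weights as in \cite{Mo03,HK}. We use no result of \cite{BF}, and we assume neither the second moment formula nor the additive divisor formula.

\section{Notation and preliminaries}
We use the variables
\[
u=\frac{\alpha_1+\alpha_2}{2},\quad v=\frac{\alpha_1-\alpha_2}{2},\quad z=\frac{\alpha_4-\alpha_3}{2},\quad w=\frac{\alpha_3+\alpha_4}{2},
\]
so that $\al\mapsto\al'$ interchanges $u$ and $v$. Let $\D$ be the polydisc $|\alpha_j|<1/100$. As in \cite{BF}, fix $0<x_0<1$ and a smooth function $\eta:[0,\infty)\to[0,1]$ with $\eta(x)+\eta(1/x)=1$ and $\eta=1$ on $[0,x_0]$. Implied constants may depend on $\eta$ and $\delta$.

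For $n\neq0$ let $\sigma_s(n)=\sum_{d\mid n}d^s$ and $\tau_v(n)=|n|^v\sigma_{-2v}(n)=\tau_{-v}(n)$. Put $\sigma_{-s}(0)=\zeta(s)$ and $e(x)=e^{2\pi ix}$, and let $S(m,n;c)$ be the Kloosterman sum. In the range of absolute convergence one has Ramanujan's identities
\begin{gather}
\sigma_{-s}(n)=\zeta(1+s)\sum_{c\ge1}\frac{S(n,0;c)}{c^{1+s}},\label{Ram1}\\
\sum_{n\ge1}\frac{\tau_a(n)\tau_b(n)}{n^s}=\frac{1}{\zeta(2s)}\prod_{\pm,\pm}\zeta(s\pm a\pm b).\label{Ram2}
\end{gather}
Define
\begin{align*}
\Delta_+(s)&=\frac{2\Gamma(s)}{(2\pi)^s}\cos\frac{\pi s}{2},&
\gamma_v^+(s)&=\frac{2\Gamma(s+v)\Gamma(s-v)}{(2\pi)^{2s}}\cos\pi s,\\
\Delta_-(s)&=\frac{2\Gamma(s)}{(2\pi)^s}\sin\frac{\pi s}{2},&
\gamma_v^-(s)&=\frac{2\Gamma(s+v)\Gamma(s-v)}{(2\pi)^{2s}}\cos\pi v.
\end{align*}
We identify the signs $\pm$ with $\pm1$ and write $\Delta=\Delta_+$. Then $\zeta(1-s)=\Delta(s)\zeta(s)$ and
\begin{equation}\label{gammasum}
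\gamma_v^-(s)+\varepsilon\gamma_v^+(s)=\Delta_\varepsilon(s+v)\Delta_\varepsilon(s-v),\qquad\varepsilon=\pm1.
\end{equation}
If $\Re s$ and $\Re v$ are bounded, then away from the poles Stirling's formula gives
\begin{equation}\label{Stirling}
\gamma_v^{+}(s),\ \gamma_v^{-}(s)\ll\prod_{\pm}(1+|s\pm v|)^{\Re(s\pm v)-1/2},\qquad Y_k(s)\ll(k+|s|)^{-2\Re s}.
\end{equation}
For bounded $v$ the function $\gamma_v^-(s)$ decays exponentially on vertical lines. Moreover, by \cite[5.11.13]{HMF},
\begin{equation}\label{Yapprox}
Y_k(s)=(-1)^k\Bigl(\frac{2\pi}{k-1/2}\Bigr)^{2s}\bigl(1+O(k^{-2})\bigr),\qquad|s|\le1/2.
\end{equation}

The letter $g$ denotes a form of level one, with Hecke eigenvalues $\lambda_g(n)$ and $L$-function $L_g(s)=\sum\lambda_g(n)n^{-s}$, from one of three families.
\begin{itemize}
\item Holomorphic forms $g\in H_{2\kappa}$. Here $\omega_g=\Gamma(2\kappa-1)(4\pi)^{1-2\kappa}\langle g,g\rangle^{-1}$, and we put $t_g=\kappa$.
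\item An orthonormal basis of Hecke--Maass cusp forms $\sqrt y\sum_{n\ne0}\rho_g(n)K_{it_g}(2\pi|n|y)e(nx)$. Here $\varepsilon_g=\pm1$ is the parity and $\omega_g=|\rho_g(1)|^2/\cosh\pi t_g$.
\item Eisenstein series $g=E_t$ with $t\in\R$. Here $\lambda_g=\tau_{it}$, $t_g=t$ and $\varepsilon_g=1$.
\end{itemize}
We combine them in the measure
\[
\int\Phi(g)\,dg:=\sum_{g\text{ Maass}}\omega_g\Phi(g)+\sum_{\kappa\ge6}\frac{2\kappa-1}{\pi^2}\sum_{g\in H_{2\kappa}}\omega_g\Phi(g)+\frac1\pi\int_\R\frac{\Phi(E_t)\,dt}{|\zeta(1+2it)|^2}.
\]
Only crude standard bounds are needed: the set $|t_g|\le T$ has measure $O(T^2)$, $\lambda_g(n)\ll n$, and $L_g(s)\ll1+|t_g|$ for bounded $s$ with $\Re s\ge1/4$, away from the poles. The Hecke relations give
\begin{equation}\label{Hecke}
\LL_g(u,v):=L_g(\tfrac12+u+v)L_g(\tfrac12+u-v)=\zeta(1+2u)\sum_{n\ge1}\frac{\lambda_g(n)\tau_v(n)}{n^{1/2+u}}.
\end{equation}
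For non-holomorphic $g$ we write $\varepsilon=\varepsilon_g$ and let $\kappa$ be either of the numbers $1/2\pm it_g$. The functional equations, for holomorphic and non-holomorphic $g$ respectively, can be written as
\begin{equation}\label{FE}
L_g(\tfrac12+s)=Y_\kappa(s)L_g(\tfrac12-s),\qquad
\varepsilon\Delta_\varepsilon(\kappa+s)L_g(\tfrac12+s)=\Delta_\varepsilon(\kappa-s)L_g(\tfrac12-s).
\end{equation}

For $x>0$ put $B_k(x)=2\pi(-1)^kJ_{2k-1}(4\pi\sqrt x)$ and $B_k(-x)=0$. Let $B_g=B_\kappa$ for $g\in H_{2\kappa}$, and for the other $g$ let
\[
B_g(x)=\frac{\pi i}{\sinh\pi t_g}(J_{2it_g}-J_{-2it_g})(4\pi\sqrt x),\qquad
B_g(-x)=4\varepsilon\cosh(\pi t_g)K_{2it_g}(4\pi\sqrt x).
\]
A function $V$ on $\R\setminus\{0\}$ has two Mellin transforms $\widetilde V_\pm(s)=\int_0^\infty V(\pm x)x^{s-1}dx$. Those of $B_g$ converge absolutely for $0<\Re s<1/4$, and we denote them by $\gamma_g^\pm(s)$. By \cite[10.22.43, 10.43.19]{HMF},
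\[
\bigl(\gamma_g^+(s),\gamma_g^-(s)\bigr)=
\begin{cases}\bigl(Y_\kappa(1/2-s),\,0\bigr)&\text{if }g\in H_{2\kappa},\\
\bigl(\gamma^+_{it_g}(s),\,\varepsilon\gamma^-_{it_g}(s)\bigr)&\text{otherwise.}\end{cases}
\]

We use three summation formulas. The first is Petersson's \cite[Proposition 14.5]{IK}:
\begin{equation}\label{Pet}
\sum_{f\in H_{2k}}\omega_f\lambda_f(l)\lambda_f(n)=\mathbf 1_{l=n}+\sum_{c\ge1}\frac{S(l,n;c)}{c}B_k\Bigl(\frac{ln}{c^2}\Bigr).
\end{equation}

\begin{lem}[Kuznetsov; see {\cite[Theorems 2.3 and 2.5]{Mo97}}]\label{lem:Kuz}
Let $\varphi\in C^3(\R\setminus\{0\})$ satisfy $x^j\varphi^{(j)}(x)\ll\min(|x|,|x|^{-1})$ for $0\le j\le3$. Then for $m,n\ge1$
\[
\sum_\pm\sum_{c\ge1}\frac{S(n,\pm m;c)}{c}\varphi\Bigl(\pm\frac{mn}{c^2}\Bigr)
=\int\lambda_g(m)\lambda_g(n)\Bigl(\frac14\int_\R\varphi(x)B_g(x)\frac{dx}{|x|}\Bigr)dg.
\]
\end{lem}

\begin{lem}[Voronoi]\label{lem:Vor}
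Let $0<|v|<1/4$ and $d\bar d\equiv1\pmod c$. Let $V$ be continuous on $\R\setminus\{0\}$, and suppose that for $-1\le\Re s\le2$ the integrals $\widetilde V_\pm(s)$ converge absolutely and are $O((1+|s|)^{-6})$. Then
\begin{multline*}
\sum_{m\neq0}\tau_v(m)e\Bigl(\frac{md}{c}\Bigr)V(m)=\sum_\pm\frac{\zeta(1\pm2v)}{c^{1\pm2v}}\int_\R V(y)|y|^{\pm v}dy\\
+\frac1c\sum_{m\ne0}\tau_v(m)e\Bigl(-\frac{m\bar d}{c}\Bigr)V^*\Bigl(\frac{m}{c^2}\Bigr),
\end{multline*}
where for $x>0$ and $b=\pm$
\begin{equation}\label{Vstar}
V^*(bx)=\sum_{a=\pm}\frac1{2\pi i}\int_{(2)}\widetilde V_a(1-s)\gamma_v^{ab}(s)x^{-s}ds.
\end{equation}
\end{lem}
\begin{proof}
By \cite[Lemma 3.7]{Mo97}, the only singularities of $D(s;d/c)=\sum_{m\ge1}\tau_v(m)e(md/c)m^{-s}$ are simple poles at $1\pm v$ with residues $c^{-1\mp2v}\zeta(1\pm2v)$, and
\[
D(1-s;d/c)=c^{2s-1}\sum_\pm\gamma_v^\pm(s)D(s;\mp\bar d/c).
\]
By convexity $D(s;d/c)\ll_c|s|^3$ for large $s$ in the strip. Apply Mellin inversion on $\Re s=2$, move to $\Re s=-1$ and use the functional equation.
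\end{proof}

\section{Special functions}
For $|u|+|v|<k$ and $x\in\mathbb C\setminus[0,1]$ let
\[
P(x)=(2\pi)^{2u}\frac{\Gamma(k-u-v)\Gamma(k-u+v)}{\Gamma(2k)}\,x^{-k}\Bigl(1-\frac1x\Bigr)^{-u}\HyG\Bigl(k-u-v,k-u+v;2k;\frac1x\Bigr).
\]
Up to elementary factors this is a Jacobi function of the second kind. On $\R\setminus\{0,1\}$ define
\[
F(x)=F_{u,v}(x):=\begin{cases}2\cos(\pi v)P(x),&x<0,\\P(x+i0)+P(x-i0),&0<x<1,\\2\cos(\pi u)P(x),&x>1,\end{cases}
\qquad G(x):=|1-x|^uF(x).
\]
These functions are holomorphic in $u,v$. Near $+\infty$ and near $-\infty$, $x^kF(x)$ is a power series in $1/x$.

\begin{lem}\label{lem:F}
One has
\begin{equation}\label{sym}
F_{u,v}(x)=Y_k(u-v)F_{v,u}(1-x).
\end{equation}
If $0<|v|<1/2$ and $x<1$, $x\ne0$, then
\begin{equation}\label{near0}
G(x)=\sum_\pm Y_k(u\pm v)\Delta(\pm2v)|x|^{\mp v}\HyG(k-u\mp v,1-k-u\mp v;1\mp2v;x).
\end{equation}
If $x>0$ and $|\Re v|<\sigma<k-\Re u$, then
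\begin{equation}\label{Barnes}
G(\pm x)=\frac1{2\pi i}\int_{(\sigma)}Y_k(s+u)\gamma_v^\pm(s)x^{-s}ds,
\end{equation}
where for the upper sign we assume $\Re u>0$. In that case $G$ is continuous at $1$, with
\begin{equation}\label{G1}
G(1)=\Delta(2u)Y_k(u+v)Y_k(u-v).
\end{equation}
\end{lem}
\begin{proof}
Pfaff's transformation \cite[15.8.1]{HMF},
\begin{equation}\label{Pfaff}
\HyG(a,b;c;X)=(1-X)^{-a}\HyG\bigl(a,c-b;c;X/(X-1)\bigr),
\end{equation}
with $a=k-u-v$ and $X=1/x$ gives \eqref{sym} for $P$, and hence for $F$.

Let $Q(x)=(1-x)^uP(x)$ on $\mathbb C\setminus[0,\infty)$. Then $G(x)=2\cos(\pi v)Q(x)$ for $x<0$, and $G(x)=Q(x+i0)+Q(x-i0)$ for $x>0$, $x\neq1$. As $(1-x)^u(1-1/x)^{-u}=(-x)^u$, the connection formula \cite[15.8.2]{HMF} and the Barnes integral \cite[15.6.6]{HMF} read
\begin{align*}
Q(x)&=\sum_\pm Y_k(u\pm v)\frac{\Gamma(\pm2v)}{(2\pi)^{\pm2v}}(-x)^{\mp v}\HyG(k-u\mp v,1-k-u\mp v;1\mp2v;x)\\
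&=\frac1{2\pi i}\int_{(\sigma)}Y_k(s+u)\frac{\Gamma(s+v)\Gamma(s-v)}{(2\pi)^{2s}}(-x)^{-s}ds.
\end{align*}
The integrand is $O_k(|x|^{-\sigma}|s|^{-1-2\Re u})$ up to the cut, and the two boundary values of $(-x)^{-s}$ add up to $2\cos(\pi s)x^{-s}$. This proves \eqref{near0}, \eqref{Barnes} and the continuity at $1$. Letting $x\downarrow1$ and using Gauss's sum \cite[15.4.20]{HMF}, we obtain \eqref{G1}.
\end{proof}

We record two consequences for $|u|,|v|\le1/100$ and fixed $j\ge0$:
\begin{align}
x^jG^{(j)}(x)&\ll_k|x|^{-1/100}&&(0<|x|\le1/2),\label{bound0}\\
x^jG^{(j)}(-x)&\ll_\sigma k^{-2\Re u}(k^2x)^{-\sigma}&&(x>0,\ 1\le\sigma\le k-1).\label{boundneg}
\end{align}
The first follows from \eqref{near0} on the circle $|v|=1/100$, and inside it from the maximum principle. The second follows by differentiating \eqref{Barnes} and applying \eqref{Stirling}.

\section{The dual moments}\label{sec:dual}
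For a function $U$ on $\R$ which vanishes on $[-1,x_0]$, put
\[
\J_\pm(\kappa)=\int_{\pm y>0}U(y)|y|^{-z-\kappa}\HyG(\kappa+z+u,\kappa+z-u;2\kappa;-1/y)\,dy.
\]
For non-holomorphic $g$ (by continuity if $t_g=0$) and for $g\in H_{2\kappa}$ define respectively
\begin{align}
h(g)&=\sum_{\kappa=1/2\pm it_g}\frac{\Delta_\varepsilon(\kappa+z+u)\Delta_\varepsilon(\kappa+z-u)}{4\Delta(2\kappa)}\bigl(\J_+(\kappa)+\varepsilon\J_-(\kappa)\bigr),\label{hM}\\
h(g)&=\frac{\Gamma(\kappa+z+u)\Gamma(\kappa+z-u)}{2(2\pi)^{2z}\Gamma(2\kappa)}\bigl((-1)^\kappa\cos(\pi u)\J_+(\kappa)+\cos(\pi z)\J_-(\kappa)\bigr).\label{hH}
\end{align}
The corresponding dual moment is
\[
\T(U;z,u;w,v):=\int\LL_g(z,u)\LL_g(w,v)h(g)\,dg.
\]
The terms in Theorem \ref{thm:main} are
\begin{equation}\label{T12}
T^1(\al):=\T(U_1;z,u;w,v),\qquad T^2(\al):=\T(U_2;-v,z;w,u),
\end{equation}
where $U_1,U_2$ vanish for $y\le0$, and for $y>0$
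\[
U_1(y;\al)=\frac{\eta(1/y)}{(1+y)^{1+\alpha_3}}F_{u,v}\Bigl(\frac1{1+y}\Bigr),\qquad
U_2(y;\al)=\frac{\eta(1/y)}{(1+y)^{v}y^{1+w}}F_{u,v}\Bigl(1+\frac1y\Bigr).
\]

\begin{rem}
In the notation of \cite{BF}, $F(x)=\Phi_k(1/x)$ for $x>1$, and \eqref{near0} says that $F(x)=(-1)^k\phi_k(x)$ for $0<x<1$. Thus $U_1=(-1)^ky^uW_{1,1}$ and $U_2=y^{-z}W_{2,1}$. If $U=y^uW$ is supported on $y>0$ and $(\alpha,\beta)=(2u,-2z)$, then by \eqref{gammasum} the weights \eqref{hM} and \eqref{hH} are $2(2\pi)^{\beta-1}$ times the transforms $\widehat W^++\varepsilon\widehat W^-$ and $\widehat W$ of \cite[Theorem 5.1]{BF}. For fixed $U$ our weights are even in $u$, so $T^i=T^i_d+T^i_h+T^i_c$ for $i=1,2$.

Two misprints of \cite{BF} have been corrected here. The parameters $m\pm\alpha-\beta/2$ in $\widehat W(\alpha,\beta;m)$ should be $m\pm\alpha/2-\beta/2$, in agreement with $\widehat W^0$. The factor $(-1)^k$ in $T_c^2$, which is absent from $T^2_d$ and $T_h^2$, should be deleted. Neither matters for $\al=0$ and even $k$.
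\end{rem}

Fix a sufficiently large absolute constant $N$ and put $\|U\|=\max_{0\le j\le N}\sup_y|y|^{j+9/10}|U^{(j)}(y)|$.

\begin{lem}\label{lem:h}
Let $U\in C^N(\R)$ vanish on $[-1,x_0]$, with $\|U\|<\infty$. If $|u|\le1/100$, $|z|\le4$ and $\Re z\ge-1/100$, then
\begin{equation}\label{hMB}
h(g)=\frac14\sum_{a,b=\pm}\frac1{2\pi i}\int_{(1/4)}\widetilde U_a(1-s)\gamma_u^{-ab}(s)\gamma_g^b(\tfrac12+z-s)\,ds\ll\frac{\|U\|}{(1+|t_g|)^{10}}.
\end{equation}
\end{lem}
\begin{proof}
Integration by parts gives
\begin{equation}\label{Udecay}
\widetilde U_\pm(1-s)\ll\|U\|(1+|s|)^{-N},\qquad1/4\le\Re s\le10.
\end{equation}
The poles to the right of the contour are at $s=z+\kappa+j$ with $j=0,1,\dots$. To bound the integral we may assume that $T=|t_g|\ge100$. Replace the segment $|\Im s|\le T/2$ by the other three sides of a rectangle reaching to $\Re s=10$. No pole is crossed. On the right side $\gamma_g^b\ll T^{2\Re z-20}\le T^{-12}$ by \eqref{Stirling}. On the rest of the contour $|s|\ge T/2$ and the integrand is $\ll\|U\||s|^{-N+O(1)}$. The bound follows.

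Both sides of the identity are holomorphic in $z$. Indeed, as $y\uparrow-1$ one has $U(y)\ll|1+y|^N$, while the hypergeometric function in $\J_-$ is $O(|1+y|^{-2|z|-1/10})$. So we may assume that $\Re z<0$, and also that $t_g\ne0$. By the reflection formula and Stirling's formula, the product of the two $\gamma$-factors is $O_g(|s|^{2\Re z-1})$ in the half-plane $\Re s\ge1/4$, away from its poles. We may therefore insert the definition of $\widetilde U_a$ and integrate over $s$ first. The inner integral is
\begin{equation}\label{inner}
\sum_{b=\pm}\frac1{2\pi i}\int_{(1/4)}\gamma_u^{-ab}(s)\gamma_g^b(\tfrac12+z-s)|y|^{-s}ds,\qquad a=\operatorname{sgn}y,
\end{equation}
and for $|y|>1$ we can move its contour to $+\infty$. One has
\[
-\operatorname*{res}_{s=z+\kappa+j}\gamma_g^b(\tfrac12+z-s)=C_b\frac{(-4\pi^2b)^j}{j!\,(2\kappa)_j},\qquad
\gamma_u^b(s+j)=\frac{(s+u)_j(s-u)_j}{(-4\pi^2b)^j}\gamma_u^b(s).
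\]
Here $C_+=(-4\pi^2)^\kappa/\Gamma(2\kappa)$ and $C_-=0$ for holomorphic $g$, while $C_+=1/\Delta(2\kappa)$ and $C_-=\varepsilon C_+$ otherwise. Hence \eqref{inner} equals
\[
\sum_\kappa\bigl(C_+\gamma_u^{-a}(z+\kappa)+C_-\gamma_u^a(z+\kappa)\bigr)|y|^{-z-\kappa}\HyG(\kappa+z+u,\kappa+z-u;2\kappa;-1/y),
\]
where $\kappa$ takes the one or two values attached to $g$. For $a=+$ one of the factors in \eqref{inner} decays exponentially, so \eqref{inner} is real analytic in $y>0$ and the evaluation holds for all $y>0$. In view of \eqref{gammasum} we arrive at \eqref{hM} and \eqref{hH}.
\end{proof}

In particular, for $\al\in\D$ the moment $\T(U;z,u;w,v)$ converges absolutely and is $O(\|U\|)$. It is holomorphic in $\al$ whenever $U$ is, provided that $\|U\|$ is locally bounded. By \eqref{bound0} and \eqref{sym}, $T^1$ and $T^2$ are thus holomorphic on $\D$ for every $k\ge1$.

In the next three sections $k\ge k_0$, where $k_0\ge N+6$ is a large absolute constant. We also assume $uv\ne0$, which is no loss in identities between meromorphic functions.

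\section{Convolution formula for the second moment}
The following identity is due to Kuznetsov and to Iwaniec and Sarnak \cite{IS}; see also \cite[Theorem 4.2]{BF21}. We include the proof, which is short in terms of $F$.

\begin{lem}\label{lem:2mom}
Let $|u|,|v|<1/100$, $l\ge1$ and $\mu(a,b)=\zeta(1+2a)\tau_b(l)l^{-a}$. Then
\begin{multline}\label{2mom}
\sqrt l\sum_{f\in H_{2k}}\omega_f\lambda_f(l)\LL_f(u,v)=\mu(u,v)+Y_k(\alpha_2)\mu(v,u)+Y_k(\alpha_1)\mu(-v,-u)\\
+Y_k(\alpha_1)Y_k(\alpha_2)\mu(-u,-v)+\sum_{n\in\mathbb Z\setminus\{0,l\}}\tau_v(n)\tau_u(l-n)F(n/l).
\end{multline}
\end{lem}
\begin{proof}
Since $F(x)\ll|x|^{-k}$ at infinity, both sides are meromorphic in $|u|<5$, and we may assume $4<u<5$. Apply \eqref{Hecke} and \eqref{Pet}. The diagonal gives $\mu(u,v)$. In the rest, open the Kloosterman sum and use Lemma \ref{lem:Vor} with $V(y)=|y|^{-1/2-u}B_k(ly/c^2)$. Here
\[
\widetilde V_+(1-s)=Y_k(s+u)(l/c^2)^{s+u-1/2},\qquad V^*(n/c^2)=(l/c^2)^{u-1/2}G(n/l),
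\]
the latter by \eqref{Barnes}. Summing over $c$ with \eqref{Ram1}, we obtain
\[
\tau_u(l)\sum_\pm Y_k(u\mp v)\zeta(1\pm2v)l^{\mp v}+l^u\sum_{n\neq0}\tau_v(n)\sigma_{-2u}(l-n)G(n/l).
\]
The first sum gives the second and third terms of \eqref{2mom}. By \eqref{G1}, the summand $n=l$ is the fourth term. The other summands form the series in \eqref{2mom}.
\end{proof}

\section{Reduction of the fourth moment to one triple divisor sum}
Let $\Omega\supset\D$ be the domain
\[
|u|,|v|<1/100,\qquad|z|,|\alpha_3|<4,\qquad\Re z,\Re\alpha_3>-1/100,
\]
and let $\Omega_0$ be the part of it where $\Re z,\Re\alpha_3>2$. Put $\chi(x)=\eta(x/(1-x))$ for $0<x<1$, $\chi(x)=1$ for $x\le0$, and $\chi(x)=0$ for $x\ge1$. Then $\chi$ is smooth and $\chi(x)+\chi(1-x)=1$. From now on
\begin{equation}\label{Udef}
U(y):=|x|^{1+\alpha_3}\chi(x)F(x),\qquad x=\frac1{1+y},
\end{equation}
with $U=0$ on $[-1,x_0]$ in accordance with the support of $\chi$. Just to the left of $-1$ this function is $|1+y|^{k-1-\alpha_3}$ times an analytic function, so $U\in C^N(\R)$. By \eqref{bound0},
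\begin{equation}\label{Uinf}
y^jU^{(j)}(y)\ll_k|y|^{-1-\Re\alpha_3+1/100}\qquad(|y|\ge3).
\end{equation}
Hence Lemma \ref{lem:h} applies to $U$ throughout $\Omega$. For $\al\in\Omega_0$ define
\begin{equation}\label{TDdef}
\TD(\al):=\zeta(1+2w)\sum_{n\ge1}\frac{\tau_v(n)}{n^{1+\alpha_3}}\sum_{m\ne0}\tau_u(m)\sigma_{-2z}(m+n)U\Bigl(\frac mn\Bigr).
\end{equation}

\begin{lem}
For $\al\in\Omega_0$ one has
\begin{equation}\label{reduction}
\M_4(\al)=\sum_{I\subseteq\{1,2\}}M_I(\al)+\TD(\al)+Y_k(\alpha_2)\TD(\al').
\end{equation}
\end{lem}
\begin{proof}
Multiply \eqref{2mom} by $\zeta(1+2w)\tau_z(l)l^{-1-w}=\zeta(1+2w)\sigma_{-2z}(l)l^{-1-\alpha_3}$ and sum over $l\ge1$. The double series converges absolutely, because $F(n/l)\ll_k l^{1/100}(1+|n|/l)^{-k}$ by \eqref{bound0} and \eqref{sym}. By \eqref{Hecke} the left side becomes $\M_4(\al)$, and by \eqref{Ram2} the four explicit terms become $M_\emptyset$, $M_{\{2\}}$, $M_{\{1\}}$ and $M_{\{1,2\}}$.

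In the double series insert $1=\chi(n/l)+\chi(1-n/l)$. In the first part replace $(l,n)$ by $(-l,-n)$ whenever $n<0$, and then put $m=l-n$. This gives \eqref{TDdef}. By \eqref{sym}, the substitution $n\mapsto l-n$ turns the second part into $Y_k(\alpha_2)$ times the first part with $u$ and $v$ interchanged.
\end{proof}

\section{Analysis of $\TD$}
A point of $\D$ is joined to $\Omega_0$ by the segment on which $u,v$ are fixed and the same number $\lambda\in[0,3]$ is added to $z$ and to $\alpha_3$. We continue $\TD$ along these segments. Let $\mathbb T\subset\D$ be the torus $|\alpha_j|=2^{j-1}\delta$, $1\le j\le4$. The goal of this section is the following statement.

\begin{lem}\label{lem:TD}
The function $\TD$ continues meromorphically to $\D$, and for $\al\in\mathbb T$
\[
\TD(\al)=\T(U;z,u;w,v)+\sum_{\substack{I\not\subseteq\{1,2\}\\|I|\text{ odd}}}M_I(\al)+O(k^{-2+44\delta}).
\]
\end{lem}

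All six main terms come from integrals
\[
\G(s;\psi):=\int_{-\infty}^1G(x)\psi(x)|x|^{s-1}dx,
\]
where $\psi$ is smooth, vanishes near $1$, and grows at $-\infty$ at most like a fixed power of $|x|$. By \eqref{near0}, near $x=0$ the integrand is a combination of $|x|^{s+v-1}$ and $|x|^{s-v-1}$ with smooth coefficients. Subtracting Taylor polynomials therefore continues $\G$ meromorphically to the left in $s$, jointly with the other parameters. Put
\[
\beta_1=z+u,\qquad\beta_2=z-u,\qquad\beta_3=w+v,\qquad\beta_4=w-v.
\]
The change of variable in \eqref{Udef} gives
\begin{equation}\label{toG}
\int_\R U(y)|y|^{\pm u}dy=\G(\alpha_3\mp u;\psi_\pm),\qquad\J_+(\kappa)+\J_-(\kappa)=\G(\kappa+w;\psi_\kappa),
\end{equation}
where
\[
\psi_\pm(x)=\frac{\chi(x)}{(1-x)^{u\mp u}},\qquad
\psi_\kappa(x)=\frac{\chi(x)}{(1-x)^{\kappa+\beta_1}}\HyG\Bigl(\kappa+\beta_1,\kappa+\beta_2;2\kappa;\frac x{x-1}\Bigr).
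\]
These functions do not depend on $k$ and are equal to $1$ at $x=0$.

Write $H(it)=h(E_t)$. By \eqref{hMB}, $H(\xi)$ extends to an even holomorphic function for $|\Re\xi|<1/5$ and $\al\in\Omega$. By \eqref{hM} and \eqref{toG},
\begin{equation}\label{H}
4H(\xi)=\sum_{\kappa=1/2\pm\xi}\frac{\Delta(\kappa+\beta_1)\Delta(\kappa+\beta_2)}{\Delta(2\kappa)}\G(\kappa+w;\psi_\kappa),
\end{equation}
which continues $H$ meromorphically to $|\xi|<10$, $\al\in\Omega$.

\begin{lem}\label{lem:exact}
The continuation of $\TD$ to $\D$ is $\T(U;z,u;w,v)+R_++R_-+\sum_{j=1}^4R_j$, where
\begin{align}
R_\pm&=\zeta_7(\pm\alpha_1,\pm\alpha_2,-\alpha_3,\alpha_4)\frac{\G(\alpha_3\mp u;\psi_\pm)}{\Delta(\alpha_3\mp u+v)\Delta(\alpha_3\mp u-v)},\label{Rpm}\\
R_j&=\frac{4H(1/2-\beta_j)}{\zeta(2-2\beta_j)}\prod_{i\neq j}\zeta(1+\beta_i-\beta_j)\zeta(\beta_i+\beta_j).\label{Rj}
\end{align}
\end{lem}
\begin{proof}
Let $\al\in\Omega_0$. Expand $\sigma_{-2z}(m+n)$ in \eqref{TDdef} by \eqref{Ram1}, and apply Lemma \ref{lem:Vor} to the sum over $m$, with $u$ in place of $v$ and $V(y)=U(y/n)$. This is allowed by \eqref{Uinf}.

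By \eqref{Ram1}, the two integral terms of Lemma \ref{lem:Vor} contribute $\int_\R U(y)|y|^{\pm u}dy$ times
\[
\frac{\zeta(1+2z)\zeta(1\pm2u)}{\zeta(2+2z\pm2u)}\cdot\zeta(1+2w)\sum_{n\ge1}\frac{\tau_v(n)\tau_{1/2+z\pm u}(n)}{n^{1/2+w}}.
\]
By \eqref{Ram2}, the second factor is $\prod_{\nu\in\{v,-v\}}\zeta(1+\alpha_4\pm u+\nu)\zeta(\alpha_3\mp u+\nu)$. The functional equation of $\zeta(\alpha_3\mp u+\nu)$ now gives $R_\pm$.

Since $V^*(x)=nU^*(nx)$, the dual sum contributes
\begin{equation}\label{Kl}
\zeta(1+2w)\zeta(1+2z)\sum_{n\ge1}\frac{\tau_v(n)}{n^{1/2+w}}\sum_{m\ne0}\frac{\tau_u(m)}{|m|^{1/2+z}}\sum_{c\ge1}\frac{S(n,m;c)}{c}\varphi\Bigl(\frac{mn}{c^2}\Bigr),
\end{equation}
where $\varphi(x)=|x|^{1/2+z}U^*(-x)$. By \eqref{Vstar} and \eqref{Udecay}, $x^j\varphi^{(j)}(x)\ll|x|^{1/2+\Re z-\sigma}$ for $j\le3$ and $1\le\sigma\le6$. The choice $\sigma=2$ shows that \eqref{Kl} converges absolutely, and the choices $\sigma=1,6$ show that Lemma \ref{lem:Kuz} applies. To compute $\frac14\int\varphi(x)B_g(x)\,dx/|x|$, insert \eqref{Vstar} on the line $\Re s=\Re z+3/8$, integrate over $x$, and move to $\Re s=1/4$. The result is the integral in \eqref{hMB}. Thus, by \eqref{Hecke}, the sum \eqref{Kl} equals $\T(U;z,u;w,v)$.

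By Lemma \ref{lem:h}, the cuspidal part of this moment is holomorphic on $\Omega$. The Eisenstein part is
\[
\frac{2}{2\pi i}\int_{(0)}\frac{\prod_{j=1}^4\zeta(1/2+\beta_j+\xi)\zeta(1/2+\beta_j-\xi)}{\zeta(1+2\xi)\zeta(1-2\xi)}H(\xi)\,d\xi.
\]
We may assume that the eight numbers $\pm\Im\beta_j$ are distinct. As $\lambda$ decreases from $3$ to $0$, each pole $\xi=1/2-\beta_j$ moves horizontally and crosses the imaginary axis once, from left to right, while its negative crosses the other way. Since $\zeta(1+it)\neq0$, the other factors are holomorphic near the crossing points. We indent the contour there just before the crossing and straighten it just afterwards. The integrand is even, so this adds four times its residue at $1/2-\beta_j$. In that residue the factor $\zeta(2\beta_j)$ cancels, and we obtain $R_j$, which is meromorphic on $\Omega$.
\end{proof}

The next lemma shows that, for large $k$, the integral $\G(s;\psi)$ depends essentially on $\psi(0)$ alone.

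\begin{lem}\label{lem:local}
Let $|u|,|v|\le2\delta$, and let $\psi$ be as above, with $\psi(0)=1$ and $\psi(x)\ll1+|x|$. Then
\[
\G(s;\psi)=O(k^{-2+44\delta})+\begin{cases}Y_k(s+u)\Delta(s+v)\Delta(s-v),&|s|\le15\delta,\ s\ne\pm v,\\0,&|s-1|\le15\delta.\end{cases}
\]
The estimate is uniform in $\psi$, given its support, the growth bound, and bounds for its derivatives on $[-2,1]$.
\end{lem}
\begin{proof}
By \eqref{boundneg} with $\sigma=3$, a part of $\psi$ supported in $x\le-1$ contributes $O(k^{-5})$. So we may assume that $\psi$ is supported in $[-2,1)$. Then $\widetilde\psi_\pm(s)$ is holomorphic for $\Re s>-1$ except for a simple pole at $0$ with residue $1$, and it decays rapidly in vertical strips. Let $\sigma=1-20\delta$. For $\Re s>\sigma$, \eqref{Barnes} gives
\[
\G(s;\psi)=\sum_\pm\frac1{2\pi i}\int_{(\sigma)}Y_k(r+u)\gamma_v^\pm(r)\widetilde\psi_\pm(s-r)\,dr,
\]
first for $\Re u>0$ and then for all $|u|\le2\delta$ by analytic continuation. When $s$ is continued to the strip $\sigma-1<\Re s<\sigma$, the pole at $r=s$ adds $Y_k(s+u)(\gamma_v^+(s)+\gamma_v^-(s))$. By \eqref{gammasum} this is the stated main term. In both ranges of $s$ the integral over $\Re r=\sigma$ is $O(k^{-2\sigma+4\delta})$ by \eqref{Stirling}.
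\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:TD}]
On $\mathbb T$, every nontrivial combination of the $\alpha_j$ with coefficients $0,\pm1$ has modulus between $\delta$ and $15\delta$. Hence the coefficients of the integrals $\G$ in \eqref{Rpm} and \eqref{Rj}, with $H$ given by \eqref{H}, are bounded. For the same reason Lemma \ref{lem:local} applies uniformly to $\psi_\pm$, and to $\psi_\kappa$ with $\kappa\in\{\beta_j,1-\beta_j\}$. We claim that each of the six terms $R_\pm,R_j$ equals
\begin{equation}\label{claim}
\zeta_7(\al_I)\,Y_k\Bigl(\sum_{i\in I}\alpha_i\Bigr)+O(k^{-2+44\delta}),
\end{equation}
with $I$ given by the table
\[
\begin{array}{c|cccccc}
&R_+&R_-&R_1&R_2&R_3&R_4\\\hline
I&\{3\}&\{1,2,3\}&\{1,2,4\}&\{4\}&\{1,3,4\}&\{2,3,4\}
\end{array}
\]
These are exactly the sets in Lemma \ref{lem:TD}. As $|I|$ is odd, \eqref{Yapprox} shows that the main term of \eqref{claim} is $M_I(\al)+O(k^{-2+30\delta})$. So the claim implies the lemma.

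For $R_\pm$ the claim follows at once from \eqref{Rpm} and Lemma \ref{lem:local}. For $R_j$, take $\xi=1/2-\beta_j$ in \eqref{H}. The term $\kappa=1-\beta_j$ falls under the second case of Lemma \ref{lem:local} and the term $\kappa=\beta_j$ under the first. Therefore
\[
4H(1/2-\beta_j)=Y_k(\beta_j+w+u)\prod_{i\neq j}\Delta(\beta_i+\beta_j)+O(k^{-2+44\delta}),
\]
and the functional equation of $\zeta$ gives
\[
R_j=\frac{Y_k(\beta_j+w+u)}{\zeta(2-2\beta_j)}\prod_{i\ne j}\zeta(1-\beta_j+\beta_i)\zeta(1-\beta_j-\beta_i)+O(k^{-2+44\delta}).
\]
Write $\al_I=(a_1,\dots,a_4)$. Then $-2\beta_j=a_1+\dots+a_4$ and $\beta_j+w+u=\sum_{i\in I}\alpha_i$. The eight forms $\pm\beta_i$ are the sums $\frac12(\pm\alpha_1\pm\alpha_2\pm\alpha_3\pm\alpha_4)$ with an odd number of minus signs. The six of them with $i\ne j$ agree with $-\beta_j$ in exactly two signs, so $-\beta_j\pm\beta_i$ runs through the six sums $a_p+a_q$ with $p<q$. This proves \eqref{claim}.
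\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $k\ge k_0$ and $\al\in\mathbb T$. We first check that
\begin{equation}\label{match}
\T(U;z,u;w,v)=T^1(\al)+Y_k(\alpha_2)T^2(\al')+O(k^{-2}).
\end{equation}
On the positive axis $U=U_1$, which gives $T^1(\al)$. The rest of $U$ is
\[
U(-1-y)=\bigl(\eta(y)+\eta(1/y)\bigr)y^{-1-\alpha_3}F(-1/y),\qquad y>0.
\]
By \eqref{boundneg} with $\sigma=N+2$, the part containing $\eta(y)$ has norm $O(k^{-2})$, so it contributes $O(k^{-2})$. For the other part, \eqref{Pfaff} with $a=\kappa+z-u$, $X=1/(1+y)$ and the symmetry \eqref{sym} give
\[
\J_-(\kappa)=Y_k(\alpha_2)\int_0^\infty U_2(y;\al')\,y^{u-\kappa}\HyG(\kappa-u+z,\kappa-u-z;2\kappa;-1/y)\,dy.
\]
The last integral is the transform $\J_+(\kappa)$ belonging to $T^2(\al')$, in which $(z,u)$ is replaced by $(-u,z)$. By \eqref{FE} with $s=z+u$, the coefficient of $\J_-(\kappa)$ in $\LL_g(z,u)h(g)$ equals the coefficient of $\J_+(\kappa)$ after the same replacement. This proves \eqref{match}.

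Now continue \eqref{reduction} to $\D$, and apply Lemma \ref{lem:TD} and \eqref{match} at $\al$ and at $\al'$. Since $Y_k(s)Y_k(-s)=1$, the dual terms are those of \eqref{main}, and
\[
Y_k(\alpha_2)M_I(\al')=M_{I\triangle\{2\}}(\al).
\]
Thus $\TD(\al)$ supplies the six sets $I\not\subseteq\{1,2\}$ of odd size, and $Y_k(\alpha_2)\TD(\al')$ the six of even size. As $Y_k(\alpha_2)\ll k^{4\delta}$, formula \eqref{main} holds on $\mathbb T$.

It remains to pass to the polydisc. We know that $\M_4$, $T^1$ and $T^2$ are holomorphic on $\D$, and we claim that $\MT_4$ is too. If $\al_I=(a_1,\dots,a_4)$, the poles of $M_I$ are simple and lie on the hyperplanes $a_p+a_q=0$. Passing from $I$ to $I\triangle\{p,q\}$ replaces $\zeta(1+a_p+a_q)$ by $\zeta(1-a_p-a_q)$, which has the opposite residue. On the hyperplane the remaining factors are unchanged, because $a_p$ and $a_q$ are merely interchanged and $Y_k(a_p)Y_k(a_q)=1$. So the poles cancel in pairs.

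The error term in \eqref{main} is therefore holomorphic on $\D$. By the maximum principle in each variable, its bound on $\mathbb T$ holds for all $|\alpha_j|\le\delta$. For the finitely many $k<k_0$ it is still holomorphic on $\D$, hence bounded for $|\alpha_j|\le\delta$. \qed

\begin{thebibliography}{99}

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{The shifted fourth moment of modular form $L$-functions in the weight aspect}, arXiv:2408.05306.

\bibitem{BF21} O. Balkanova and D. Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. 23 (2021), 1333--1380.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. 91 (2005), 33--104.

\bibitem{FK} K. Fedosova and K. Klinger-Logan, \emph{Convolution identities for complex-indexed divisor functions and modular graph functions}, arXiv:2512.21413.

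\bibitem{FKR} K. Fedosova, K. Klinger-Logan and D. Radchenko, \emph{Convolution identities for divisor sums and modular forms}, arXiv:2312.00722.

\bibitem{HK} P. Humphries and R. Khan, \emph{The twelfth moment of Hecke $L$-functions in the weight aspect}, arXiv:2207.00543.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000), 155--177.

\bibitem{Kuz} N. V. Kuznetsov, \emph{Sums of Kloosterman sums and the eighth power moment of the Riemann zeta-function}, Tata Inst. Fund. Res. Stud. Math. 12 (1989), 57--117.

\bibitem{Mo94} Y. Motohashi, \emph{The binary additive divisor problem}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 529--572.

\bibitem{Mo97} Y. Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge Univ. Press, 1997.

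\bibitem{Mo03} Y. Motohashi, \emph{A functional equation for the spectral fourth moment of modular Hecke $L$-functions}, arXiv:math/0310105.

\bibitem{HMF} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{Yang} L. Yang, \emph{Symmetric spectral reciprocity for $\mathrm{GL}(2)$ and uniform subconvexity}, arXiv:2607.04476.

\end{thebibliography}

\end{document}
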